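\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\bas}{\mathcal B}
\newcommand{\ku}{\overline\kappa}
\newcommand{\kl}{\underline\kappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}

\title{\bfseries\Large How many attractors can be seen through the noise?\\[4pt]
\large A sharp resolution law in a Newhouse region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A non-hyperbolic system may have infinitely many attractors, but noise of amplitude $\eps$ leaves only a finite number $N(\eps)$ of them. Khovanov has asked for the scaling law behind this loss of fine structure in a Newhouse region. I prove three results on the phase-space part of that question.
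First, for every $C^2$ diffeomorphism in dimension $d\ge2$, the basin of a surviving attractor has volume at least $c\eps^{d-1/2}$, so that $N(\eps)\le C\eps^{-(d-1/2)}$. The same bound holds for attractors whose activation energy under Gaussian noise is at least $\eps^2/2$.
Second, the exponent is sharp in every such dimension. In two dimensions its value, $3/2$, is the exact growth exponent for a dense set of maps in the absolute Newhouse domain, and the upper growth exponent for a generic one. Infinitely smooth maps still reach the exponent $d-1$.
Third, for area-contracting maps the exponent is at most the Lyapunov dimension minus $1/2$. In their Newhouse regions its generic upper value tends to $1/2$ in the limit of strong dissipation.
\end{abstract}

\section{The Question}
\label{sec:question}

In 1974, Sheldon Newhouse found open regions of smooth maps in which a generic map has infinitely many sinks~\cite{N74}. No experiment can detect them all. Khovanov~\cite{Kh} has recently argued that the noise level should be regarded as a limit of resolution, and that robustness to noise and robustness to model error then become a single requirement. His argument is qualitative. For the period-doubling cascade a quantitative law is known~\cite{CNR81}, and his sixth open problem asks for its counterpart in a Newhouse region. I take up the following form of that problem: how much phase space does an attractor need in order to survive the noise, and how many attractors can do so?

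Several earlier results bear on this. Counting orbits by their period gives no law, because generic growth in a Newhouse region outruns any prescribed sequence~\cite{GST93,Kal00}. Ara\'ujo proved that bounded noise leaves finitely many physical measures~\cite{Ara00}, and that infinitely many attractors may reappear as the noise is removed~\cite{Ara01}. Each survivor occupies a ball of radius $\eps$, which bounds their number by $C\eps^{-d}$. A similar count underlies the estimates of the memory of a noisy system in Ref.~\cite{BRS}. Lippolis and Cvitanovi\'c proposed a finest resolvable partition based on the linearized noisy dynamics~\cite{LC10}. Berger's emergence~\cite{Ber17} is also a count at finite resolution, but it concerns the statistics of noise-free orbits. I know of no earlier general improvement of the exponent $d$. In the opposite direction, a lattice of sinks placed in a $C^r$-small perturbation of the identity gives the exponent $d/r$. For $C^2$ surface maps these elementary arguments leave the range from $1$ to $2$. The answer turns out to be $3/2$.

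Let $f$ be a diffeomorphism of the torus $\T^d$, $d\ge2$, where noise can be added to the state. A sequence $y_k=f(y_{k-1})+\xi_k$ is a \emph{pseudo-orbit} with \emph{kicks} $\xi_k$. Write $\B_\eps$ for the closed ball of radius $\eps$ about the origin. In the spirit of Ruelle~\cite{Rue81}, call a nonempty compact set $U$ an \emph{$\eps$-trap} if
\[
f(U)+\B_\eps\subset U .
\]
Equivalently, $U$ is forward invariant for every model whose uniform distance from $f$ is at most $\eps$, so the definition contains both kinds of robustness. Let $N_f(\eps)$ be the largest number of pairwise disjoint $\eps$-traps, and put
\[
\ku(f)=\limsup_{\eps\to0}\frac{\log N_f(\eps)}{\log(1/\eps)},\qquad
\kl(f)=\liminf_{\eps\to0}\frac{\log N_f(\eps)}{\log(1/\eps)} .
\]

For Gaussian noise, robustness is measured by an activation energy~\cite{FW,Kif90}. The basin $\bas(A)$ of a nonempty compact invariant set $A$ consists of the points $z$ with $\operatorname{dist}(f^n(z),A)\to0$. The \emph{activation energy} $S(A)$ is the infimum of $\frac12\sum|\xi_k|^2$ over finite pseudo-orbits that start in $A$ and end outside $\bas(A)$. Let $N_f^*(\eps)$ be the largest number of pairwise disjoint such sets with $S(A)\ge\eps^2/2$. An $\eps$-trap $U$ lies in the basin of $A=\bigcap_n f^n(U)$, and leaving $U$ takes a kick longer than $\eps$. Hence
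\[
N_f(\eps)\le N_f^*(\eps).
\]

Section~\ref{sec:upper} bounds the larger of these counts from above. Section~\ref{sec:machine} constructs maps for which the smaller one almost reaches the bound, and Sec.~\ref{sec:newhouse} places them in Newhouse regions. Section~\ref{sec:diss} treats area-contracting maps. Sections~\ref{sec:cons} and~\ref{sec:open} give the consequences and state what remains unsettled. The letters $c$ and $C$ denote positive constants independent of $\eps$.

\section{An Attractor Needs More Room Than the Noise}
\label{sec:upper}

Let $1<r\le2$ and let $f$ be of class $C^r$, with H\"older derivative if $r<2$. Choose $L,M\ge1$ such that
\begin{equation}\label{eq:taylor}
\|Df^{\pm1}\|\le L,\qquad |f(x+v)-f(x)-Df(x)v|\le M|v|^r .
\end{equation}
Nothing is assumed about the dynamics on the attractor.

\begin{theorem}\label{th:upper}
There are $c,C,\eps_0>0$, depending only on $d,r,L,M$, with the following property. If $\eps<\eps_0$ and $S(A)\ge\eps^2/2$, then $\bas(A)$ contains an ellipsoid, centered on $A$, whose shortest and longest semi-axes $w$ and $\ell$ satisfy
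\[
w\ge\eps/4,\qquad w\ell\ge c\,\eps^{1+1/r}.
\]
Consequently $N_f(\eps)\le N^*_f(\eps)\le C\eps^{-(d-1+1/r)}$.
\end{theorem}

\begin{proof}
\emph{An identity for the linearized dynamics.} Take an orbit $x_k=f^k(x_0)$ in $A$, and let $\Phi_{kl}=Df^{k-l}(x_l)$, for either sign of $k-l$. For $1\le k\le n$ put
\[
\Gamma_k=\sum_{l=1}^n\Phi_{kl}\Phi_{kl}^{\mathsf T},\qquad
G_k=\Gamma_k^{1/2}\B_1=\Big\{\sum_{l=1}^n\Phi_{kl}\eta_l:\ \sum_{l=1}^n|\eta_l|^2\le1\Big\}.
\]
Thus $\Gamma_n$ is the usual controllability Gramian, and $G_k=\Phi_{kl}G_l$ for all $k,l$. Let $w_k$ and $\ell_k$ be the shortest and longest semi-axes of $G_k$. The term $l=k$ gives $w_k\ge1$. Since $\Gamma_k^{-1}=\Phi_{1k}^{\mathsf T}\Gamma_1^{-1}\Phi_{1k}$,
\[
\sum_{k=1}^n w_k^{-2}\le\sum_{k=1}^n\tr\Gamma_k^{-1}
=\tr\Big(\Gamma_1^{-1}\sum_{k=1}^n\Phi_{1k}\Phi_{1k}^{\mathsf T}\Big)=d .
\]
Let $\sigma_n=\sum_k\tr\Gamma_k=\sum_{k,l=1}^n\|\Phi_{kl}\|_{\rm HS}^2$, where HS denotes the Hilbert--Schmidt norm. Writing $\ell_k^2=(w_k\ell_k)^2w_k^{-2}$, we obtain
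\begin{equation}\label{eq:key}
\sum_k\ell_k^2\le\sigma_n\le d\sum_k\ell_k^2\le d^2\max_k\,(w_k\ell_k)^2 .
\end{equation}

\emph{The choice of $n$.} Define $R$ by $M(\eps R/2)^r=\eps/4$, so that $R=c\eps^{1/r-1}$, and take $\eps_0$ so small that $R^2\ge d$. We have $\sigma_1=d$ and $\sigma_n\ge nd$. Comparing each term that has an index $n+1$ with the corresponding term with index $n$ gives $\sigma_{n+1}\le2(1+L^2)\sigma_n$. Fix the largest $n$ with $\sigma_n\le R^2$. Then $\sigma_n\ge cR^2$, and by \eqref{eq:key} there is $j\le n$ with $w_j\ell_j\ge cR$. Moreover, any vectors $v_k\in\frac\eps2G_k$, with $k$ ranging over any subset of $\{1,\dots,n\}$, satisfy
\begin{equation}\label{eq:rem}
\Big(\sum_k\big(M|v_k|^r\big)^2\Big)^{1/2}\le M\Big(\sum_k|v_k|^2\Big)^{r/2}\le M(\eps R/2)^r=\eps/4 .
\end{equation}

\emph{The last ellipsoid lies in the basin.} Let $\sum|\eta_l|^2\le(\eps/2)^2$, and put $v_0=0$ and $v_k=\sum_{l\le k}\Phi_{kl}\eta_l\in\frac\eps2G_k$. By \eqref{eq:taylor}, the $k$th kick of the pseudo-orbit $x_k+v_k$ differs from $\eta_k$ by at most $M|v_{k-1}|^r$. By \eqref{eq:rem}, $\sum|\xi_k|^2\le(3\eps/4)^2<2S(A)$. The end point is therefore in the basin, and so
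\[
x_n+\tfrac\eps2G_n\subset\bas(A).
\]

\emph{So does the $j$th.} Let $v_j\in\frac\eps4G_j$, and now let $x_k+v_k$, $k\ge j$, be a true orbit. Then
\[
v_k=\Phi_{kj}v_j+\sum_{j<l\le k}\Phi_{kl}e_l,\qquad |e_l|\le M|v_{l-1}|^r .
\]
Suppose that $v_l\in\frac\eps2G_l$ for $j\le l<k$. The first term on the right lies in $\frac\eps4G_k$, and by \eqref{eq:rem} so does the second. By induction $v_n\in\frac\eps2G_n$. Hence $x_j+\frac\eps4G_j\subset\bas(A)$.

This ellipsoid has $w\ge\eps/4$ and $w\ell\ge c\eps^2R\ge c\eps^{1+1/r}$. Its diameter is at most $\eps R/2$, so it embeds in the torus for small $\eps$. Its volume is at least $c(w\ell)w^{d-2}\ge c\eps^{d-1+1/r}$. Disjoint compact sets have disjoint basins, which proves the last assertion.
\end{proof}

For a $C^2$ surface map, the cell of resolution thus has area $\eps^{3/2}$. Its shape may be anything from a disc of radius $\eps^{3/4}$ to a needle of size $\eps\times\sqrt\eps$. The length $\sqrt\eps$ is familiar from finite-time shadowing~\cite{HYG87}.

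\section{A Smooth Map Can Use Almost All the Room}
\label{sec:machine}

\begin{proposition}\label{pr:machine}
Let $d\ge2$, $1<r<\infty$, $0<b<1$ and $\eta>0$. There are a compact set $X\subset\R^d$ and a $C^\infty$ diffeomorphism $F_0$ of $\R^d$, with Jacobian $b$ and equal to $z\mapsto b^{1/d}z$ far from the origin, such that the following holds. For every $\delta>0$ there are $\eps_0>0$ and a $C^r$ diffeomorphism $F$, equal to $F_0$ outside $X$ and with $\|F-F_0\|_{C^r}<\delta$, that has at least
\[
\eps^{-(d-1+1/r-\eta)}
\]
disjoint $\eps$-traps in $X$ for every $\eps\le\eps_0$. Each trap lies in the basin of its own hyperbolic periodic sink. If the bound is required only for $\eps_1\le\eps\le\eps_0$, with any given $\eps_1>0$, then $F$ can be taken $C^\infty$ with the same $\eps_0$.
\end{proposition}

The coordinates will serve as stacks of digits, as in Moore's generalized shifts~\cite{Moore}; area-preserving realizations of such shifts appear in Ref.~\cite{CMPP}. The noise spares the digits above the scale $\eps$. A $C^r$-small shear can write, just above the scale $\eps$ in one coordinate, what it reads just above the scale $\eps^{1/r}$ in another. This suggests using $d-1$ full stacks and one that is filled to a fraction $1/r$. The difficulty is to make every stored word attracting. I do so by circulating the digits through the bottoms of the stacks, by the reversible device of copying and then erasing the original~\cite{Bennett}.

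\begin{proof}
\emph{Stacks.} Fix large integers $k$ and then $q$, and put
\[
K=\lceil rk\rceil+1,\qquad T=2(K-k)+1,\qquad \lambda_\nu=(8q+8)b^{-\nu}\quad(0\le\nu\le T).
\]
Since $K-rk\ge1$, for large $q$ we have
\begin{equation}\label{eq:small}
\lambda_T^{rk}<\lambda_0^K .
\end{equation}
The symbols are the \emph{marker} $0$ and the \emph{letters} $1,\dots,q$. The symbol $a$ at \emph{level} $\nu$ is represented by $\varphi_a^\nu(t)=(4a+t)/\lambda_\nu$. For fixed $\nu$ these maps send $I=[-1,1]$ onto disjoint closed intervals in $(-\frac12,\frac12)$. A coordinate \emph{holds} the string $a_1\dots a_n$, listed from top to bottom, with \emph{residual} $t\in I$, if it equals
\[
\varphi_{a_1}^{\nu_1}\circ\dots\circ\varphi_{a_n}^{\nu_n}(t).
\]
The slope of this map is the \emph{scale} of the string. For given levels, different strings occupy disjoint intervals.

For $m\ge2$, an $m$-\emph{block} consists of $m-1$ letters followed by the marker, all at one level. A \emph{move} takes the top block off one coordinate and puts it on top of another, reversing the order of its letters and raising its level by one.

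\emph{The program.} Call a configuration of $m$-blocks in $z=(z_1,\dots,z_d)$ \emph{standard} if $z_1$ holds $k$ blocks of level $T$ and every other coordinate holds $K$ blocks whose levels, from the bottom up, are
\[
\underbrace{0,\dots,0}_{k},\ 2,\ 4,\ \dots,\ 2(K-k).
\]
A \emph{cycle} on the pair $(x,y)=(z_j,z_1)$, $j\ge2$, has four stages.
\begin{enumerate}
\item[(i)] Copy the bottom block $w$ of $y$ to the bottom of $x$, at level $0$.
\item[(ii)] Make $K-k+1$ moves from $x$ to $y$.
\item[(iii)] Erase $w$ from the bottom of $y$.
\item[(iv)] Make $K-k$ moves from $y$ to $x$.
\end{enumerate}
After (ii), $x$ holds $k$ blocks of level $0$, with $w$ at the bottom. After (iii), $y$ holds $k$ blocks of level $T$, and above them blocks of levels $T-2,\dots,3,1$. So after (iv) the configuration is standard again.

The \emph{program} performs two consecutive cycles for each $j=2,\dots,d$. It has $P=2(d-1)T$ moves. It permutes the $n_0=k+(d-1)K$ block positions and reverses the letters in some of them, in a way that depends neither on $m$ nor on the letters. It therefore permutes the $q^{(m-1)n_0}$ standard configurations, in orbits of length at most $2\,n_0!$.

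\emph{Realizing the moves.} Number the moves by $p\in\mathbb Z/P$, and let $\nu_p$ be the level of the block taken by move $p$. Let $Q=I^d$. The map $R_{p,a}:Q\to Q$ applies $\varphi_a^{\nu_p}$ to the source coordinate of move $p$, and $W_{p,a}$ applies $\varphi_a^{\nu_p+1}$ to its target coordinate. Identify the sets $Q\times\{p\}$, by scalings and translations, with disjoint cubes in $\R^d$ of volumes $2^d\lambda_{\nu_p+1}$. Let $X$ be their union. For $z\in Q$ define
\begin{equation}\label{eq:F}
\begin{aligned}
F(R_{p,a}z,\,p)&=(W_{p,a}z,\,p)\qquad(a\ne0),\\
F(R_{p,0}z,\,p)&=(W_{p+1,0}H_pz,\,p+1).
\end{aligned}
\end{equation}
In cube $p$, letters are transferred one at a time until a marker appears. That marker is removed, $H_p$ is applied, and a marker is put on the next target. Thus $m$ iterates perform one move, and only the maps $H_p$ change residuals. I take $H_p$ to be the identity unless a stage (i) or (iii) falls between moves $p$ and $p+1$.

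Let $F_0$ be given by \eqref{eq:F} with every $H_p$ equal to the identity. It sends finitely many disjoint closed boxes onto disjoint closed boxes, by affine maps with positive diagonal linear parts. With the chosen volumes, every branch has Jacobian $\lambda_{\nu_p}/\lambda_{\nu_p+1}=b$.

To extend $F_0$, join the identity on these boxes to $b^{-1/d}F_0$ by a volume-preserving affine motion that keeps them disjoint. First spread the boxes far apart by dilating their centers. Then reshape them and carry them to the dilated target centers along collision-free paths, which exist because $d\ge2$. Finally undo the dilation. Each box moves under a divergence-free field. Cutting off a potential of that field near the moving box (a stream function when $d=2$) yields a compactly supported, volume-preserving isotopy of $\R^d$. Its final map, multiplied by $b^{1/d}$, is the required extension.

\emph{Realizing the copy and the erasure.} Put $B=\lambda_0^m$, $B'=\lambda_T^m$ and $\mu=1+1/(BB')$. An $m$-block $w$ is represented by $t\mapsto\alpha_w+t/B$ at level $0$ and by $t\mapsto\beta_w+t/B'$ at level $T$, with $|\alpha_w|,|\beta_w|<\frac12$. Let $\omega$ be the scale of $x$ before stage (i), and $\omega'$ the scale of $y$ after stage (iii). Both strings have $K$ blocks, so $\omega,\omega'\le B^{-K}$. Fix a smooth function $\zeta$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

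If $y$ holds $k$ $m$-blocks of level $T$, with bottom block $w$ and residual $t$, set
\[
g_m(y)=\omega\,(\alpha_w+t)\,\zeta(t).
\]
If $x$ holds $k$ $m$-blocks of level $0$, with bottom block $w$ and residual $s$, set
\[
h_m(x)=\omega'(\beta_w+\mu s)\,\zeta(s).
\]
Elsewhere let these functions vanish. They are smooth, and their derivatives of order $n$ are at most $C_nB^{-K}(B')^{nk}$. Hence, interpolating if $r$ is not an integer,
\[
\|g_m\|_{C^r}+\|h_m\|_{C^r}\le C\big(\lambda_T^{rk}/\lambda_0^K\big)^m .
\]
By \eqref{eq:small}, the sums $g=\sum_{m\ge m_0}g_m$ and $h=\sum_{m\ge m_0}h_m$ are as small in $C^r$ as we wish when $m_0$ is large. In each sum the terms have disjoint supports, since the position of the first marker determines $m$. For stages (i) and (iii) take $H_p$ to be, respectively,
\[
x\mapsto x+g(y)\prod_{i=1}^d\zeta(z_i),\qquad y\mapsto y-h(x)\prod_{i=1}^d\zeta(z_i),
\]
with the other coordinates unchanged. For large $m_0$ these are diffeomorphisms of $Q$ that equal the identity near its boundary. Therefore \eqref{eq:F}, completed by $F=F_0$ elsewhere, defines a $C^r$ diffeomorphism with $\|F-F_0\|_{C^r}<\delta$.

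\emph{The residuals contract.} No stack is ever empty during the program, so $\prod\zeta(z_i)=1$ whenever a shear acts. Suppose for the moment that all residuals stay below $\frac12$ in modulus, and let $(s,t)$ be those of $(x,y)$ at the start of a cycle. The first shear replaces $s$ by $\alpha_w+s+t$. This appends $w$ to $x$, with the new residual $s_1=B(s+t)$. Before the second shear, $y$ can be read as holding its upper $K$ blocks with residual $\beta_w+t/B'$. The shear replaces this by $t/B'-\mu s_1$, which erases $w$. So the cycle is carried out correctly, and it acts on $(s,t)$ by
\[
J=\begin{pmatrix}B&B\\-\mu B&1/B'-\mu B\end{pmatrix},\qquad \tr J=0,\qquad\det J=B/B'=b^{Tm}.
\]
Hence $J^2=-b^{Tm}\,\mathrm{Id}$. The whole program multiplies the residual vector by a diagonal matrix of norm at most $b^{Tm}$, which is below $\frac12$ for large $m$. Every standard configuration with zero residuals thus gives a hyperbolic periodic sink. The number of these sinks is at least
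\begin{equation}\label{eq:count}
q^{(m-1)n_0}/(2\,n_0!).
\end{equation}

\emph{The sinks withstand the noise.} Put $\eps_m=(B')^{-(K+4d)}$, and consider a pseudo-orbit that starts on one of these sinks and has kicks at most $\eps_m$. No coordinate holds more than $(K+1)m$ symbols, so a kick changes the residuals by at most $\eps_m(B')^{K+1}$. In the maximum norm, the two shears amplify residuals by at most $2B$ and $3$. Any part of a run of the program therefore amplifies them by at most $\Lambda=(6B)^{2d-2}$. A run takes $Pm$ iterates, so its kicks contribute at most
\[
u=Pm\,\Lambda\,\eps_m(B')^{K+1}.
\]
The residual norms at the starts of successive runs obey $\rho_{n+1}\le\rho_n/2+u$, whence $\rho_n\le2u$. At all intermediate times the norm is at most $3u\Lambda\le CmB^{-3}$. For large $m$ this is below $\frac14$, which justifies, by induction on time, the supposition made above.

The closure of the set of all points visited by such pseudo-orbits is an $\eps_m$-trap. By continuity, the true orbit of each of its points follows the program with residuals at most $\frac14$, and so converges to the sink. The traps of different sinks are therefore disjoint.

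\emph{The exponent.} The bound \eqref{eq:count} applies for $\eps_{m+1}<\eps\le\eps_m$. Its growth exponent is
\[
\frac{n_0\log q}{(K+4d)\log\lambda_T}.
\]
As $q\to\infty$ this tends to $(k+(d-1)K)/(K+4d)$, which tends to $d-1+1/r$ as $k\to\infty$. Choose $k$ and $q$ so that it exceeds $d-1+1/r-\eta$. Finally, truncating the sums $g$ and $h$ at any $m_1$ makes $F$ smooth and leaves the traps with $m\le m_1$ intact.
\end{proof}

A radial modification far from the origin makes $F_0$ and $F$ equal to the identity outside a ball, which can be rescaled into the torus. The exponent of Theorem~\ref{th:upper} is therefore optimal for all $d\ge2$ and $1<r\le2$, for both kinds of noise.

\section{A Newhouse Region Attains the Bound}
\label{sec:newhouse}

The construction relies on exact coincidences, but each trap, once made, is robust. Two known theorems allow this to be turned into a generic statement.

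A hyperbolic basic set of a surface map is \emph{wild} if its stable and unstable manifolds have tangencies for all nearby maps. The \emph{absolute Newhouse domain} is the open set of maps having a wild set that contains both an area-contracting and an area-expanding periodic orbit. A \emph{periodic spot} is an open set of periodic points with a common period. Turaev proved that, for each integer $r\ge2$, maps with a periodic spot are $C^r$-dense in the absolute Newhouse domain~\cite[Lemma~3 and the proof of Theorem~3]{Tur15}.

The second theorem is due to Berger, Gourmelon and Helfter~\cite{BGH}. For every orientation-preserving $C^\infty$ diffeomorphism $G$ of a closed ball $\B$, there is a diffeomorphism $g$ of $\B$, arbitrarily $C^\infty$-close to the identity, with an affine embedding $\psi:\B\to\B$ and an integer $n$ such that
\begin{equation}\label{eq:BGH}
g^n\circ\psi=\psi\circ G,\qquad g^i(\psi(\B))\cap\psi(\B)=\emptyset\quad(0<i<n).
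\end{equation}

\begin{theorem}\label{th:newhouse}
Let $d\ge2$ and $r\in\{2,3,\dots,\infty\}$, with $1/\infty=0$.
\begin{enumerate}
\item[(a)] Every $f\in\Diff^r(\T^d)$ with a periodic spot is a $C^r$-limit of maps with $\kl\ge d-1+1/r$.
\item[(b)] In any open subset of $\Diff^r(\T^d)$ in which maps with a periodic spot are dense, $\ku\ge d-1+1/r$ on a residual set.
\item[(c)] In the absolute Newhouse domain of $\Diff^2(\T^2)$, $\ku=3/2$ on a residual set, and $\kl=\ku=3/2$ on a dense set. The same holds with $N_f^*$ in place of $N_f$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{le:traps}
Let $f$ have Lipschitz constant $L\ge1$.
\begin{enumerate}
\item[(a)] If $\sup|f-\tilde f|\le\eps$, then $N_{\tilde f}(\eps)\ge N_f(2\eps)$.
\item[(b)] If $f^i(V)\cap V=\emptyset$ for $0<i<n$, and $V$ contains $N$ disjoint $\eps$-traps of $f^n$, then $N_f(\eps/(nL^n))\ge N$.
\end{enumerate}
\end{lemma}

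\begin{proof}
A $2\eps$-trap of $f$ is an $\eps$-trap of $\tilde f$, which gives (a). For (b), let $U_0$ be one of the traps, put $\eps'=\eps/(nL^n)$, and define $U_{i+1}=f(U_i)+\B_{\eps'}$. Then $U_n\subset f^n(U_0)+\B_\eps\subset U_0$, so $U_0\cup\dots\cup U_{n-1}$ is an $\eps'$-trap of $f$. Every true orbit in it enters $U_0$ and afterwards meets $V$ only in $U_0$. Disjoint traps therefore remain disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:newhouse}]
(a) Choose a closed ball $V$ in the spot such that $f^p$ is the identity on $V$ and $f^i(V)\cap V=\emptyset$ for $0<i<p$. Choose disjoint closed balls $V_j$ inside $V$ for $j\ge j_0$, where $j_0$ is large. Let $r_j=\min(r,j)$.

For each $j$ take $F_0$ from Proposition~\ref{pr:machine}, with smoothness $r_j$, $b=\frac12$ and $\eta=1/j$. Modify it far from the origin so that it is a diffeomorphism of a ball $\B$ whose interior contains $X$. Apply \eqref{eq:BGH} to $G=F_0$ in a smaller ball inside $V_j$, and extend the resulting map with a cutoff. This gives a smooth diffeomorphism $g_j$, supported in $V_j$, with $\|g_j-\mathrm{id}\|_{C^{r_j}}<2^{-j}$. Now replace $g_j$ by
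\[
g_j\circ\big(\psi\circ F_0^{-1}\circ F\circ\psi^{-1}\big),
\]
where the second factor is extended by the identity and $F$ is so close to $F_0$ that the same norm bound holds. Then \eqref{eq:BGH} holds for $g_j$ with $G=F$.

Let $g$ equal $g_j$ on each $V_j$ and the identity elsewhere, and put $\tilde f=f\circ g$. The first-return map of $\tilde f$ to $\psi(\B)\subset V_j$ is $\tilde f^{pn}=\psi\circ F\circ\psi^{-1}$. By Lemma~\ref{le:traps}(b), there are numbers $\eps^{(j)}$, decreasing to zero, such that
\[
N_{\tilde f}(\eps)\ge\eps^{-(d-1+1/r_j-2/j)}\qquad\text{for }\eps^{(j+1)}\le\eps\le\eps^{(j)} .
\]
The choice of $\eps^{(j)}$ uses only $p$, the data $n,\psi,\eps_0$ of the $j$th ball, and a uniform Lipschitz bound for $\tilde f$. Each ball is needed only on a compact range of $\eps$, so every $F$ may be taken smooth. The series $\sum_j(g_j-\mathrm{id})$ then converges in $C^r$, and its sum tends to zero as $j_0\to\infty$. This proves (a).

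(b) Let $\kappa=d-1+1/r$. Let $O_n$ be the set of maps with $N_f(\eps)>\eps^{-\kappa+1/n}$ for some $\eps<1/n$. If $\kl(f)\ge\kappa$, then $N_f(2\eps)>\eps^{-\kappa+1/n}$ for small $\eps$, and Lemma~\ref{le:traps}(a) puts $f$ in the interior of $O_n$. By (a), these interiors are dense in the given open set. On their intersection $\ku\ge\kappa$.

(c) Combine (a) and (b) with Turaev's theorem and Theorem~\ref{th:upper}.
\end{proof}

\section{Dissipation: It Depends on the Lyapunov Dimension}
\label{sec:diss}

Many quasi-attractors belong to area-contracting maps. Contraction alone does not lower the universal exponent: Proposition~\ref{pr:machine} comes arbitrarily close to $3/2$ with a Jacobian arbitrarily close to any given $b\in(0,1)$. What does lower it is contraction that is strong compared with the stretching.

Let $f\in\Diff^2(\T^2)$ map a compact set $\Omega$ into its interior. In this section only traps inside $\Omega$ are counted. Put
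\[
\chi=\lim_{n\to\infty}\frac1n\log\max_\Omega\|Df^n\|,\qquad
\beta=-\lim_{n\to\infty}\frac1n\log\max_\Omega|\det Df^n|,
\]
and assume that both are positive. Define the Lyapunov dimension by $d_L=1+\chi/(\chi+\beta)$. For a constant Jacobian, this is the largest Kaplan--Yorke dimension of an ergodic measure in $\Omega$.

\begin{theorem}\label{th:diss}
\begin{enumerate}
\item[(a)] Every such map satisfies $\ku(f)\le d_L-\frac12$.
\item[(b)] Let $\mathcal N$ be a $C^2$-open set of maps that send $\Omega$ into its interior and contract area on it. Suppose that maps with a homoclinic tangency in $\Omega$ are dense in $\mathcal N$. Then, on a residual subset of $\mathcal N$,
\[
\frac12\le\ku(f)\le\frac12+\frac{\chi}{\chi+\beta}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The area available to the noise.} Fix $\gamma>d_L-1$. Pseudo-orbits with small kicks cannot leave $\Omega$. Let $\Lambda(\rho)$ be the set of end points of pseudo-orbits in $\Omega$ that extend infinitely into the past and have kicks at most $\rho$. I claim that, for small $\rho$,
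\begin{equation}\label{eq:area}
\operatorname{area}\Lambda(\rho)\le C\rho^{1-\gamma}.
\end{equation}
The argument is the covering method of Douady and Oesterl\'e~\cite{DO80}. Choose $\chi'>\chi$ and $0<\beta'<\beta$ with $\chi'/(\chi'+\beta')<\gamma$, and put $\theta=e^{-n(\chi'+\beta')}$. For large $n$, the singular values $s_1\ge s_2$ of $Df^n$ on $\Omega$ obey $s_1\le e^{n\chi'}$ and $s_1s_2\le e^{-n\beta'}$. The $\theta t$-neighborhood of the ellipse $Df^n(x)\B_t$ can then be covered by at most
\[
C(1+s_1/\theta)(1+s_2/\theta)\le4Ce^{n\chi'}/\theta\le\theta^{-1-\gamma}
\]
discs of radius $\theta t/2$. Here $C$ is absolute, and $n$ is fixed so large that the last inequality holds.

Every point of $\Lambda(\rho)$ is within $O(\rho)$ of $f^n(\Lambda(\rho))$, and the linearization error of $f^n$ on a disc of radius $t$ is $O(t^2)$. For suitable $C_1$ and $t_0$, these errors total at most $\theta t$ whenever $C_1\rho\le t\le t_0$. In that range, a cover of $\Lambda(\rho)$ by discs of radius $t$ centered in it yields such a cover of radius $\theta t$ with at most $\theta^{-1-\gamma}$ times as many discs. Iterating from $t_0$ proves \eqref{eq:area}.

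\emph{The area taken by one trap.} Let $U$ be an $\eps$-trap, let $\bas(U)=\bigcup_{n\ge0} f^{-n}(U)$, and put $\ell=(\eps/4M)^{1/2}$, with $M$ from \eqref{eq:taylor} for $r=2$. I claim that for some $\rho\in[\eps,2\ell]$,
\begin{equation}\label{eq:share}
\operatorname{area}\big(\bas(U)\cap\Lambda(\rho)\big)\ge c\rho\ell .
\end{equation}
Take an orbit $(x_k)_{k\in\mathbb Z}$ in $U$, and define $\Phi_{kl}$ as before. If $v_k=\Phi_{k,k-1}v_{k-1}+\eta_k$ and $|v_{k-1}|\le\ell$, then the $k$th kick of $x_k+v_k$ is at most $|\eta_k|+\eps/4$. Let $Z_k$ be the convex set of finite sums $\sum_{l\le k}\Phi_{kl}\eta_l$ with all $|\eta_l|\le1$. It contains $\B_1$. Let $z\in[1,\infty]$ be the supremum of $|v|$ over all $v\in Z_k$ and all $k$.

Suppose first that $z>2\ell/\eps$. For some starting time $l_0$ there is a first $k$ at which the convex set $E=\frac\eps2\sum_{l=l_0}^k\Phi_{kl}\B_1$ is not contained in $\B_\ell$. Every point of $x_k+E$ is reached from $x_{l_0-1}$ with kicks at most $3\eps/4$, so $x_k+E\subset U\cap\Lambda(\eps)$. The set $E$ has diameter $O(\ell)$ and contains both $\B_{\eps/2}$ and a vector of length $\ell$. This gives \eqref{eq:share} with $\rho=\eps$.

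Suppose now that $z\le2\ell/\eps$, and put $\rho=2\ell/z$. The sets $\frac\rho4Z_k$ lie in $\B_\ell$, so $x_k+\frac\rho4Z_k\subset\Lambda(\rho)$. They contain $\B_{\rho/4}$, and one of them contains a vector of length $\ell/4$, so it has area at least $c\rho\ell$. It remains to show that $x_k+v\in\bas(U)$ for $v\in\frac\rho4Z_k$. The true orbit of this point has displacements
\[
v_i=\Phi_{ik}v+u_i,\qquad u_i=\sum_{k<l\le i}\Phi_{il}e_l,
\]
where, by induction, $|e_l|\le\eps/4$ and $v_i\in\frac\rho4Z_i$. Also $u_i\in\frac\rho4Z_i$, so $x_i+u_i$ is a pseudo-orbit from $x_k$ with kicks at most $\eps/2$. For a unit vector $e$ we have $|\Phi_{lk}e|\le z$ when $l\ge k$, and hence
\[
(i-k)\Phi_{ik}e=\sum_{k<l\le i}\Phi_{il}(\Phi_{lk}e)\in zZ_i .
\]
Thus $\|\Phi_{ik}\|\le z^2/(i-k)$. For large $i$ we have $|\Phi_{ik}v|\le\eps/2$, and adding this vector to the last kick shows that $x_i+v_i\in U$. This proves \eqref{eq:share}.

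\emph{Proof of (a).} Disjoint traps have disjoint sets $\bas(U)$. By \eqref{eq:area} and \eqref{eq:share}, at most $C(2^i\eps)^{-\gamma}/\ell$ of them have $2^i\eps\le\rho<2^{i+1}\eps$. Summing over $i\ge0$ gives $N_f(\eps)\le C\eps^{-\gamma-1/2}$. Now let $\gamma$ decrease to $d_L-1$.

\emph{Proof of (b).} In a Newhouse region there is a $C^2$-dense set of maps whose return map is the identity on an arc of the center manifold of a periodic point. This follows from the theorem of Gonchenko, Shil'nikov and Turaev on degenerate periodic orbits~\cite{GST93}; see Kaloshin~\cite[Theorem~3 and Sec.~2]{Kal00}. These orbits are created near the tangencies, so here they lie in $\Omega$. Area contraction makes the arc transversally attracting. Near a short subarc there are therefore $C^2$ coordinates in which the arc is $\{y=0,\ |x|\le1\}$ and the first-return map satisfies
\[
|\bar x-x|\le C_2|y|,\qquad|\bar y|\le\vartheta|y|,\qquad\vartheta<1 .
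\]
Perturb the map so that the return is followed by $x\mapsto x-\delta h^2\sin(x/h)$, with a fixed cutoff outside a neighborhood of $\{y=0,\ |x|\le\frac12\}$. The perturbation is $O(\delta)$ in $C^2$, uniformly in small $h$.

For each integer $i$ with $|2\pi ih|\le\frac14$, put $V_i=|x-2\pi ih|+C_3|y|$, where $C_3=2C_2/(1-\vartheta)$. On $\{V_i\le h\}$, the new return map gives
\[
\bar V_i\le(1-\delta h/2)\big(|x-2\pi ih|+C_2|y|\big)+\vartheta C_3|y|\le(1-\delta h/2)V_i
\]
for small $h$. These sets are therefore disjoint $c\delta h^2$-traps of the return map, and there are at least $c/h$ of them. By Lemma~\ref{le:traps}(b), the perturbed map has $N(c'\delta h^2)\ge c/h$, with $c,c'$ independent of $h$. Taking $h$ small for each fixed $\delta$ and using Lemma~\ref{le:traps}(a), we see that the sets $O_n$ of the previous section, now with $\kappa=\frac12$, have dense interiors in $\mathcal N$. This gives the lower bound, and (a) gives the upper one.
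\end{proof}

In particular, for H\'enon-like maps with bounded derivative and Jacobian at most $b$ in modulus, the generic upper exponent in a $C^2$ Newhouse region is $\frac12+O(1/|\log b|)$.

\section{Consequences}
\label{sec:cons}

\begin{table}[t]
\centering\small
\caption{Bounds on the exponent $\ku$ of the number of attractors that survive noise of amplitude $\eps$.}
\label{tab:law}
\begin{tabular}{@{}lll@{}}
\toprule
Class of maps & Upper bound & Lower bound\\
\midrule
$C^r$, $1<r\le2$, dimension $d$ & $d-1+1/r$ & approached by examples\\
$C^\infty$, dimension $d$ & $d-1/2$ & $d-1$, in examples\\
Absolute Newhouse domain, $C^2$ & $3/2$ & $3/2$, generically\\
Absolute Newhouse domain, $C^r$, $r=3,4,\dots$ & $3/2$ & $1+1/r$, generically\\
Area-contracting Newhouse region, $C^2$ & $d_L-1/2$ & $1/2$, generically\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:law} collects the results. The first consequence is a law in terms of the intensity $D$ of Gaussian noise, that is, the variance of each component of a kick. The Arrhenius factor $e^{S/D}$ is large only when $S>D$. By Theorem~\ref{th:upper}, a $C^2$ surface map has at most
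\[
C\,D^{-3/4}
\]
disjoint attractors that deep. Equivalently, the $n$th largest activation energy among disjoint attractors is at most $Cn^{-4/3}$ for large $n$. Conversely, a trap with $\eps=D^{1/2-\eta}$ is left with probability at most $\exp(-D^{-2\eta}/2)$ per step. The maps in the dense set of Theorem~\ref{th:newhouse}(c) have $D^{-3/4+3\eta/2+o(1)}$ such traps, each with a mean lifetime longer than every power of $1/D$.

The second consequence concerns computed and learned models. An $\eps$-trap is forward invariant for any map within $\eps$ of $f$, continuous or not. Every floating-point implementation or fitted model of uniform accuracy $\eps$ must therefore display at least $N_f(\eps)$ distinct long-time regimes. For the maps just mentioned this number is $\eps^{-3/2+o(1)}$, and all of these regimes reflect attractors of the true system.

The third consequence is that smoothness gives little protection against fine structure. The lattice exponent $d/r$ tends to zero as $r$ grows, but the worst-case exponent never falls below $d-1$. Folding the dynamics through a horseshoe can thus supply detail on scales that are absent from the equations.

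\section{Open Problems}
\label{sec:open}

The law proved here is sharp in the class $C^2$ and concerns phase space. The following questions are not settled by it.

\begin{enumerate}
\item \emph{Parameter space.} By Lemma~\ref{le:traps}(a), an $\eps$-trap persists over a parameter interval of length at least $c\eps$ in a smooth family. How many distinct windows does such a family show at noise level $\eps$? This part of Khovanov's problem remains open.
\item \emph{Higher smoothness.} For $r>2$ the optimal exponent lies between $d-1+1/r$ and $d-\frac12$. Is the lower value correct?
\item \emph{Intermediate dissipation.} The bound $d_L-\frac12$ is asymptotically sharp as $d_L\to1$ and as $d_L\to2$. Is it sharp in between?
\item \emph{Typical parameters.} Genericity is meant here in the sense of Baire, and it fixes only the upper exponent. What is the generic lower exponent, and what happens at Lebesgue-almost every parameter of a specific family, such as H\'enon's?
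\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Kh} I. A. Khovanov, What is non-hyperbolicity, that we should be mindful of it? Noise as a constituent of chaos, arXiv preprint (November 2026).
\end{thebibliography}

\end{document}
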